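# Asymptotic Formulae for Fully Packed Loops with Arbitrarily Many Sets of Nested Arches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of Fully Packed Loop configurations with $p$ sets of $r$ nested arches is $(27/16)^{r^2p(p-2)/2+O(pr)}$, uniformly in $p$ and $r$. This is the leading behavior conjectured by Di Francesco, Zinn-Justin and Zuber. We also give an upper bound for every link pattern, and estimate the number of configurations with any prescribed number of small arches.

*AMS Subject Classification: Primary 05A16; Secondary 60K35, 82B20.*

## 1. Introduction

Fully packed loop (FPL) configurations with a given link pattern can be counted by determinants when the pattern freezes so many edges that only a rhombus tiling remains. Three sets of nested arches lead in this way to the MacMahon formula [2]. Four sets were treated in [3], and related patterns in [4]. The most general formula of this kind is due to Di Francesco, Zinn-Justin and Zuber [1], and covers the link patterns with at most four small arches. Later work has given polynomiality in the size of one set of arches [5,6], formulae for special components and partial sums [7], and Pfaffians for the probability of a single set of arches [8]. To our knowledge, the rate of growth has remained undetermined as soon as five sets grow together.

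Let $A_\pi$ be the number of configurations with link pattern $\pi$. Let $(\,)_r^p$ be the pattern made of $p$ consecutive sets of $r$ nested arches, and put $n=pr$. It was conjectured in [1, section 5.2] that

$$\log A_{(\,)_r^p}=\kappa\, r^2p(p-2)+O(\log n),\qquad \kappa=\tfrac12\log\tfrac{27}{16},\tag{1.1}$$

when one of $p,r$ is fixed and the other tends to infinity. For $p\le 3$ and for $r=1$ this follows from product formulae [2,7]. For $p=4$ the argument given in [1] relies on a conjecture of Mitra and Nienhuis [9] about the Pascal matrix; see also [10].

We prove that for all $p\ge2$ and $r\ge1$

$$\log A_{(\,)_r^p}=\kappa\, r^2p(p-2)+O(n).\tag{1.2}$$

Here and below all implied constants are absolute. Thus the conjectured rate of growth in $r$ is correct for every $p$, and the estimate remains valid when $p$ and $r$ grow together. Our error term is weaker than the one in (1.1). We obtain the logarithmic error for $p=4$, but not in general.

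Instead of tilings we use the Razumov–Stroganov correspondence, which turns $A_\pi$ into a probability for critical percolation on a cylinder. Cutting the cylinder into independent vertical strips at the centers of the small arches gives an upper bound. Cutting it between the sets of arches gives a lower bound. Each of the two strip problems is then compared with an exactly known probability. One of these comparisons is a reflection argument, in the spirit of those used by Crawford, Ng and Starr [11] for the emptiness formation probability.

Section 2 fixes the notation and states the results that we quote. Section 3 treats the two strip problems. In section 4 we deduce (1.2), together with bounds for more general link patterns. Section 5 describes what remains open.

## 2. Basic ingredients: link patterns and random tiles

### 2.1. Nests and blocks

An FPL configuration of size $n$ is a subgraph of the $n\times n$ square grid, taken with its $4n$ external edges, in which every grid vertex has degree two and every second external edge is occupied. Its paths pair the $2n$ occupied external edges, labelled cyclically, into a non-crossing matching. This is the *link pattern*, and its pairs are called *arches*. The total number of configurations is that of alternating sign matrices (see [12]):

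$$A_n=\prod_{j=0}^{n-1}\frac{(3j+1)!\,j!}{(2j)!\,(2j+1)!}.\tag{2.1}$$

By Stirling's formula the factor of index $j\geq1$ is $e^{\kappa(2j+1)}(1+O(1/j))$. Hence

$$\log A_n=\kappa n^2+O(\log(n+1)).\tag{2.2}$$

An arch is *small* if it joins two cyclically consecutive points. For $n\ge2$, a link pattern has $p\ge2$ small arches. Cutting the circle at their centers divides the $2n$ points into $p$ intervals, which we call *blocks*, of sizes $m_1,\dots,m_p$. No arch has both ends in one block, since such an arch would be or enclose a small arch centered inside that block.

The *nest* of size $a$ on the points $1,\dots,2a$ consists of the arches $\{i,2a+1-i\}$, $1\le i\le a$. For $p\ge 2$ and $a_i\ge1$, we write $(a_1,\dots,a_p)$ for the pattern made of consecutive nests of these sizes. It has exactly $p$ small arches, and its blocks have sizes

$$m_i=a_i+a_{i+1},\qquad a_{p+1}=a_1.\tag{2.3}$$

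### 2.2. The cylinder and the reflecting strip

Denote by S, E, N, W the midpoints of the sides of a unit square. The tile $R$ joins S to E and W to N by two disjoint arcs. The tile $L$ joins S to W and E to N. Reflection in a vertical line exchanges the two tiles.

We fill half-infinite domains, with rows $1,2,\dots$ counted from the bottom, by independent tiles, each equal to $R$ or $L$ with probability $1/2$. The arcs combine into disjoint curves, called *strands*. The *bottom point* $i$ is the point S of the first tile in column $i$. In both geometries below, the strands almost surely pair the bottom points. We use two exact results.

**(I) The cylinder.** On the cylinder with $2n$ columns, the link pattern $\pi$ has probability $A_\pi/A_n$. In particular, the single nest of size $n$, for which $A_\pi=1$, has probability $1/A_n$.

This is the conjecture of Razumov and Stroganov [13], proved by Cantini and Sportiello [14]. See [15, section 1.4] for its formulation in terms of tiles.

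**(II) The reflecting strip.** Take a strip with $2a$ columns. On each of its two sides, join the side midpoints of rows $2k-1$ and $2k$ by an exterior half-circle, for every $k\ge1$. Then the nest of size $a$ has probability $1/V_a$, where

$$V_a=\prod_{j=0}^{a-1}(3j+2)\frac{(2j+1)!\,(6j+3)!}{(4j+2)!\,(4j+3)!}=1,\,3,\,26,\,646,\dots\tag{2.4}$$

is the number of vertically symmetric alternating sign matrices of size $2a+1$.

This sum rule was derived by Di Francesco [16] under an assumption on degrees, and established by Di Francesco and Zinn-Justin [17] by means of integral formulae. The factor of index $j$ in (2.4) is $e^{4\kappa j+O(1)}$, so that

$$\log V_a=2\kappa a^2+O(a).\tag{2.5}$$

### 2.3. A percolation estimate

Tile the whole plane, and color the corners of the squares black and white as on a checkerboard. Each tile has exactly one diagonal that meets neither of its arcs. Those of these diagonals that join black corners form critical bond percolation on a square lattice.

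As a strand crosses successive sides of squares, the black end of the side being crossed either stays fixed or moves along one of these diagonals. The power-law bound on the radius of a critical cluster [18, Theorem 11.89] therefore gives the following.

**(III)** There are constants $C_0\ge1$ and $\alpha>0$ such that, for all $\ell\ge1$, the strand entering a given tile at S visits a tile at sup-distance $\ell-1$ from it with probability at most $C_0\ell^{-\alpha}$.

## 3. Two problems on a strip

In this section the sides of a strip carry no half-circles. A strand that starts at a bottom point is followed until it returns to the bottom or reaches a side.

### 3.1. A nest that avoids the sides

In a strip with $2a$ columns, let $F_a$ be the event that, for every $2\le i\le a$, the strand from the bottom point $i$ arrives at the bottom point $2a+1-i$ without reaching a side. Nothing is required of the points $1$ and $2a$.

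**Lemma 1.** $\mathbb P(F_a)\ge 1/V_a$.

*Proof.* Add the half-circles of (II), and suppose that the resulting link pattern is the nest. The strand $\gamma$ from $1$ to $2a$ and the bottom segment between these points enclose a bounded Jordan domain. This domain contains the other $a-1$ strands of the nest, apart from their endpoints.

A half-circle that is not part of $\gamma$ can be joined to infinity by a horizontal ray that meets neither $\gamma$ nor the bottom segment. It therefore lies outside the domain. So the $a-1$ inner strands use no half-circle, which means that they never reach a side. Thus $F_a$ occurs, and the lemma follows from (II). ∎

### 3.2. Strands that escape through the sides

In a strip with $m$ columns, let $E_m$ be the event that all $m$ strands starting at the bottom reach a side, and put $\varepsilon_m=\mathbb P(E_m)$. On $E_m$ the strands arrive at $m$ distinct side midpoints, which form the *exit set*. Let $q(S)$ be the probability that $E_m$ occurs with exit set $S$, so that $\varepsilon_m=\sum_S q(S)$.

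**Lemma 2.** For every $m\ge1$,

$$\sum_S q(S)^2\le \frac1{A_m}\le \varepsilon_m^2 .\tag{3.1}$$

*Proof.* Divide the cylinder with $2m$ columns into the strips above $\{1,\dots,m\}$ and $\{m+1,\dots,2m\}$. The reflection that exchanges these strips fixes both cut lines pointwise and preserves the law of the tiles.

Suppose that the first strip and the reflected second strip both realize $E_m$, with the same exit set $S$. This has probability $q(S)^2$. Each strand from the first strip then continues, at its exit point, along a strand that leads to the bottom of the second strip. So every arch joins $\{1,\dots,m\}$ to $\{m+1,\dots,2m\}$, and the only non-crossing pattern with this property is the nest of size $m$. These events are disjoint for different $S$, and (I) gives the first inequality.

Conversely, if the link pattern is this nest, both strips realize $E_m$. Since they are independent, the second inequality follows. ∎

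To bound $\varepsilon_m$ from above by (3.1), we show that only $e^{O(m)}$ exit sets matter.

### 3.3. The heights of the exits

List the rows of the points of an exit set in decreasing order, $h_1\ge\dots\ge h_m$. With the constants of (III), put

$$K=2+2/\alpha,\qquad B=20\,(2C_0)^{2/\alpha}.$$

Call the exit set *low* if

$$h_j\le Bm\,(m/j)^K\qquad\text{for all }1\le j\le m.\tag{3.2}$$

**Lemma 3.** The probability that $E_m$ occurs with an exit set that is not low is at most $m\,e^{-m^2}$.

The proof rests on a crude form of Aizenman's estimate [19] for the probability of many simultaneous crossings.

*Proof.* Fix $j$, and let $\ell=\lceil(2C_0m/j)^{1/\alpha}\rceil$. Regard the strip as part of the tiled plane, and divide its rows into consecutive bands of $\ell$ rows each.

Consider one band. For $1\le x\le m$, follow the strand that enters the band from below in column $x$. Let $\xi_x$ be the indicator that it visits a tile at sup-distance $\ell-1$ from its first tile before returning to the lower boundary of the band. This variable depends only on the tiles of the band in columns $x-\ell+1,\dots,x+\ell-1$. Hence the $\xi_x$ with $x$ in a given residue class modulo $2\ell$ are independent.

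Put $X=\sum_x\xi_x$. By (III), $\mathbb E X\le mC_0\ell^{-\alpha}\le j/2$. We apply Hölder's inequality to the $2\ell$ residue classes $c$, and then Hoeffding's bound $\mathbb E\,e^{s(\xi-\mathbb E\xi)}\le e^{s^2/8}$ [20]. For $\theta>0$ this gives

$$\mathbb E\,e^{\theta(X-\mathbb EX)}\le\prod_c\Big(e^{|c|\,(2\ell\theta)^2/8}\Big)^{1/(2\ell)}=e^{m\ell\theta^2/4}.$$

With $\theta=j/(m\ell)$, Markov's inequality yields

$$\mathbb P(X\ge j)\le e^{-\theta j/2+m\ell\theta^2/4}=e^{-j^2/(4m\ell)}.\tag{3.3}$$

Now suppose that $E_m$ occurs with $h_j>k\ell$, where $k$ is a positive integer. Then $j$ disjoint strands pass above the first $k$ bands while staying in the strip. In each of these bands, each such strand contains a piece that runs inside the band from its lower to its upper boundary. The $j$ pieces start in distinct columns $x$, and $\xi_x=1$ for each of them. Thus $X\ge j$ in each of the $k$ bands. The bands are independent, so

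$$\mathbb P(E_m,\ h_j>k\ell)\le e^{-kj^2/(4m\ell)}.$$

Take $k=\lceil4m^3\ell/j^2\rceil$. The last bound is then at most $e^{-m^2}$. Moreover, since $\ell\le2(2C_0m/j)^{1/\alpha}$,

$$k\ell\le5m\,(m/j)^2\ell^2\le Bm\,(m/j)^K .$$

Summing over $j$ proves the lemma. ∎

**Lemma 4.** There are at most $e^{C_1m}$ low exit sets, where $C_1$ is an absolute constant.

*Proof.* For real numbers $0<s\le M$, a set with at most $M$ elements has at most $(eM/s)^s$ subsets of size at most $s$. Indeed, the number of these subsets, multiplied by $(s/M)^s$, is at most $(1+s/M)^M\le e^s$.

Rank the points of a low exit set $S$ by decreasing row, breaking ties arbitrarily. For $k\ge0$, let $S_k$ consist of the points whose rank $j$ satisfies $m2^{-k-1}<j\le m2^{-k}$. Then $|S_k|\le m2^{-k}$. By (3.2), $S_k$ lies in a fixed set of at most $2Bm\,2^{K(k+1)}$ side midpoints. As $S$ is the union of the $S_k$, the logarithm of the number of low sets is at most

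$$m\sum_{k\ge0}2^{-k}\log\!\big(2eB\,2^{K(k+1)+k}\big).$$

The series converges, and we take its sum for $C_1$. ∎

### 3.4. The escape probability

**Proposition 5.** For all $m\ge1$,

$$\log\varepsilon_m=-\tfrac{\kappa}{2}\,m^2+O(m).\tag{3.4}$$

*Proof.* Apply the Cauchy–Schwarz inequality to the sum of $q(S)$ over the low exit sets. Lemmas 2, 3 and 4 give

$$A_m^{-1/2}\le\varepsilon_m\le e^{C_1m/2}A_m^{-1/2}+m\,e^{-m^2}.$$

Now use (2.2) and the inequality $\kappa/2<1$. ∎

## 4. Fully packed loops with many sets of nested arches

### 4.1. An upper bound for every link pattern

**Theorem 6.** Let $\pi$ be a link pattern with $n\ge2$ arches and with blocks of sizes $m_1,\dots,m_p$. Then, for an absolute constant $C$,

$$\log A_\pi\le\kappa\Big(n^2-\frac12\sum_{i=1}^p m_i^2\Big)+Cn.\tag{4.1}$$

*Proof.* Cut the cylinder into the $p$ strips above the blocks. Suppose that the link pattern is $\pi$. Every strand that starts in a block ends in another block, so it must reach a side of its strip. The $i$-th strip therefore realizes $E_{m_i}$. The strips are independent, and (I) gives

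$$A_\pi\le A_n\prod_{i=1}^p\varepsilon_{m_i}.$$

We conclude by (2.2), (3.4) and $\sum_i m_i=2n$. ∎

### 4.2. A lower bound for every sequence of nests

**Theorem 7.** Let $p\ge2$, $a_1,\dots,a_p\ge1$ and $n=\sum_i a_i$. Then

$$A_{(a_1,\dots,a_p)}\ge\frac{A_n}{4^{\,n}\,V_{a_1}\cdots V_{a_p}}.\tag{4.2}$$

*Proof.* This time, cut the cylinder into strips of $2a_1,\dots,2a_p$ columns, one above each nest. In a strip with $2a$ columns we impose two conditions:

- the first row consists of $a$ tiles $R$ followed by $a$ tiles $L$;
- the half-infinite strip formed by the remaining rows realizes $F_a$.

By Lemma 1, these conditions hold together with probability at least $4^{-a}/V_a$.

The first row joins the bottom points $a$ and $a+1$. For $1\le i\le a-1$, it leads from the bottom point $i$ to the top of column $i+1$. Likewise it leads from the bottom point $2a+1-i$ to the top of column $2a-i$. The event $F_a$ joins these two upper points. Hence the $2a$ bottom points form a nest, whatever happens in the other strips.

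Multiplying the probabilities over the strips and using (I) gives (4.2). ∎

### 4.3. Nests of equal or slowly varying size

The two bounds combine into our main result.

**Theorem 8.** There is an absolute constant $C$ such that, for all $p\ge2$ and $a_1,\dots,a_p\ge1$, with $n=\sum_i a_i$ and $a_{p+1}=a_1$,

$$-Cn\ \le\ \log A_{(a_1,\dots,a_p)}-\kappa\Big(n^2-2\sum_{i=1}^p a_i^2\Big)\ \le\ \frac\kappa2\sum_{i=1}^p(a_i-a_{i+1})^2+Cn.\tag{4.3}$$

In particular, for all $p\ge2$ and $r\ge1$,

$$\Big|\log A_{(\,)_r^p}-\kappa\,r^2p(p-2)\Big|\le C\,pr.\tag{4.4}$$

*Proof.* The lower bound in (4.3) follows from (4.2), (2.2) and (2.5). For the upper bound, insert (2.3) into (4.1) and use

$$\sum_i(a_i+a_{i+1})^2=4\sum_i a_i^2-\sum_i(a_i-a_{i+1})^2 .$$

If all the $a_i$ equal $r$, the last sum vanishes and $n^2-2\sum_i a_i^2=r^2p(p-2)$. ∎

For five nests, the first case not covered by the determinants of [1], the values tabulated there compare with (4.4) as follows.

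| $r$ | $A_{(\,)_r^5}$ | $\log A_{(\,)_r^5}$ | $15\kappa r^2$ |
|---|---|---|---|
| 1 | 42 | 3.738 | 3.924 |
| 2 | 5100260 | 15.445 | 15.697 |
| 3 | 1637273349805800 | 35.032 | 35.319 |

### 4.4. A prescribed number of small arches

Since Theorem 6 applies to every pattern, we may also sum over patterns. Let $N(n,p)$ be the number of FPL configurations of size $n$ whose link pattern has exactly $p$ small arches.

**Corollary 9.** For all $2\le p\le n$,

$$\log N(n,p)=\kappa\,n^2\Big(1-\frac2p\Big)+O(n).\tag{4.5}$$

Moreover, there is an absolute constant $D$ such that all but a fraction $e^{-n}$ of these configurations have blocks satisfying $\sum_i(m_i-2n/p)^2\le Dn$.

*Proof.* Choose $p$ nests of sizes $\lfloor n/p\rfloor$ or $\lceil n/p\rceil$, with total size $n$. Then $\sum_i a_i^2\le n^2/p+p/4$, and (4.3) gives the lower bound in (4.5).

Conversely, for any pattern with $p$ small arches we have $\sum_i m_i^2=4n^2/p+\sum_i(m_i-2n/p)^2$. Therefore (4.1) reads

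$$\log A_\pi\le\kappa n^2\Big(1-\frac2p\Big)-\frac\kappa2\sum_i\Big(m_i-\frac{2n}p\Big)^2+Cn.$$

There are at most $4^n$ link patterns. Summing over all those with $p$ small arches gives the upper bound in (4.5). Summing only over those with $\sum_i(m_i-2n/p)^2>Dn$, and comparing with the lower bound, gives the last assertion for $D$ large enough. ∎

Thus, up to a factor $e^{O(n)}$, nests of nearly equal size are the most frequent of all link patterns with $p$ small arches.

### 4.5. Four nests: the logarithmic error

For $p=4$, the determinant of [1,3] yields (1.1) in full, without the conjecture of [9]. Let $T$ be the Pascal matrix of size $a$, with entries $\binom{i+j-2}{i-1}$. We quote three identities from [1, sections 2.3, 3.1 and 5.2].

First, for $a=2r$, the number $A_{(\,)_r^4}$ is the coefficient of $\mu^r$ in $Q(\mu)=\det(I+\mu T^2)$. Next, $\det(I+T)$ counts cyclically symmetric plane partitions in a cube of side $a$, and $\det(I+T^3)$ counts all plane partitions in that cube. The corresponding product formulae can be written

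$$\det(I+T)=c_aA_a,\qquad\det(I+T^3)=c_aA_a^3,\qquad c_a=\prod_{j=0}^{a-1}\frac{3j+2}{3j+1}.\tag{4.6}$$

Note that $1\le c_a\le a+1$.

**Proposition 10.** For all $r\ge1$,

$$\frac{A_{2r}^2}{2r+1}\le A_{(\,)_r^4}\le(2r+1)^2A_{2r}^2 .$$

In particular, $\log A_{(\,)_r^4}=8\kappa r^2+O(\log(r+1))$.

*Proof.* We have $T=WW^t$ with $W_{ij}=\binom{i-1}{j-1}$, and $W^{-1}=JWJ$ with $J=\mathrm{diag}((-1)^i)$. Hence $T$ is positive definite with determinant $1$, and $T^{-1}=JW^tWJ$ is similar to $T$.

It follows that $Q$ is palindromic, with positive coefficients and only real zeros. By Newton's inequalities its coefficients are log-concave, so the middle one is the largest. Therefore

$$\frac{Q(1)}{2r+1}\le A_{(\,)_r^4}\le Q(1).$$

For $x>0$ we have $(1+x^3)^{2/3}\le1+x^2\le(1+x)^2$. Multiplying over the eigenvalues of $T$ and using (4.6), we obtain

$$c_{2r}^{2/3}A_{2r}^2\le Q(1)\le c_{2r}^2A_{2r}^2 .$$

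This proves the inequalities, and (2.2) gives the last statement. ∎

## 5. Conclusion

We have determined the number of FPL configurations with $p$ equal sets of nested arches, and the number with $p$ small arches, up to a factor $e^{O(n)}$ for every $p$. The constant $\kappa$ enters the upper bound through $A_m$ and the lower bound through $V_a$. The two bounds meet because $A_{2r}^{1/2}$ and $V_r$ are both equal to $e^{2\kappa r^2+O(r)}$. Two questions are left open.

### 5.1. The error term

We have not proved the $O(\log n)$ error of (1.1) for fixed $p\ge5$, nor for fixed $r\ge2$. In the second regime, our error has the same order in $p$ as the term $-2\kappa pr^2$, which (4.4) identifies only with relative accuracy $O(1/r)$.

The lower bound loses a factor $e^{O(n)}$ by confining each nest to its own strip. The upper bound loses such a factor by forgetting that the exits of neighboring strips must fit together. A proof of the logarithmic error would have to control how neighboring nests interpenetrate.

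### 5.2. Nests of unequal size

Theorem 8 gives the coefficient of $n^2$ whenever $\sum_i(a_i-a_{i+1})^2=o(n^2)$. For general proportions its two sides differ at that order. For two nests, for instance, the true count is $1$ and the upper bound is the correct one. It would be interesting to find the rate of growth for five or more nests in arbitrary fixed proportions.
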